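\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of delocalization at small energy for L\'evy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave and Guionnet proved that the eigenvectors of a symmetric matrix with
$\alpha$-stable entries are delocalized near the origin, in an averaged $L^4$ sense,
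for all $\alpha\in(0,2)$ outside a countable set. We give a short proof, which works
for every $\alpha\in(0,2)$. It compares two moments of order $\alpha/2$ of a diagonal
entry of the resolvent. At every energy, the Cauchy--Schwarz inequality bounds the
absolute moment by an explicit constant. At the origin, the complex moment converges
to the same constant. Together, these facts keep the imaginary part of the resolvent
away from zero.
\end{abstract}

\section{Introduction}

L\'evy matrices were introduced by Cizeau and Bouchaud \cite{CB}. They are symmetric
random matrices whose entries have a tail of index $\alpha\in(0,2)$, and they are a
mean-field model for the Anderson transition: when $\alpha<1$, the eigenvectors are
predicted to be delocalized at small energy and localized at large energy
\cite{CB,TBT}. Bordenave and Guionnet established localization at large energy for
$\alpha<2/3$ in \cite{BG13}, and delocalization at small energy for all but countably
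many $\alpha$ in \cite{BG17}. This note gives an elementary proof of the second result.

We first fix the model. Let $0<\alpha<2$ and $\sigma>0$, and let
$(X_{ij})_{1\le i\le j\le n}$ be independent variables with
$$
\E\exp(itX_{ij})=\exp(-\sigma^\alpha|t|^\alpha),\qquad t\in\R .
$$
The L\'evy matrix $A$ is the $n\times n$ symmetric matrix with entries
$A_{ij}=A_{ji}=n^{-1/\alpha}X_{ij}$. Choose an orthonormal basis of eigenvectors of
$A$. For an interval $I$ of length $|I|>0$, write $\Lambda_I$ for the set of basis
vectors with eigenvalue in $I$. When $\Lambda_I\ne\emptyset$, put
$$
Q_I=n\sum_{k=1}^n\Big(\frac1{|\Lambda_I|}\sum_{u\in\Lambda_I}\langle u,e_k\rangle^2\Big)^2\in[1,n].
$$
This variant of the inverse participation ratio comes from \cite{BG17}. A bound
$Q_I=O(1)$ says that the mass of the eigenvectors in $\Lambda_I$ is spread over a
positive fraction of the coordinates. We say that a sequence of events has overwhelming
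probability if the complements have probability $o(n^{-t})$ for every $t>0$.

\begin{theorem}[Delocalization at small energy]\label{th:main}
Let $0<\alpha<2$. There are constants $E'_\alpha,c,C>0$, depending only on
$(\alpha,\sigma)$, such that for every $n\ge1$ and every interval
$I\subset[-E'_\alpha,E'_\alpha]$,
$$
\dP\big(\,|\Lambda_I|\ge cn|I|\ \text{ and }\ Q_I\le C\,\big)\ge 1-C\exp(-cn|I|^4).
$$
In particular, if $|I|\ge n^{-1/4}(\log n)^{1/2}$, then $Q_I\le C$ with overwhelming
probability.
\end{theorem}

The main result of \cite{BG17}, Theorem 1.2 there, gives the last conclusion for
$\alpha$ outside a countable set $\mathcal A$ and for $|I|\ge n^{-\rho'}(\log n)^{c_0}$,
where $\rho'=\frac{\alpha}{4+\alpha}\wedge\frac14$. Theorem \ref{th:main} contains it.
It shows moreover that one can take $\mathcal A=\emptyset$ and $\rho'=1/4$.

The proof in \cite{BG17} follows the approach of Klein \cite{Klein}. The law of a
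diagonal entry of the resolvent $R(z)=(A-z)^{-1}$ is encoded in a function, which
approximately solves a fixed point equation in a Banach space. The linearized equation
is inverted by means of Fredholm determinants and analyticity in $\alpha$, which is the
source of the set $\mathcal A$. A continuity argument in $\Im z$ then reaches small
scales. Aggarwal, Lopatto and Yau \cite{ALY} later obtained the stronger conclusions of
complete delocalization and GOE statistics. Near the origin they use the same
inversion, so they exclude the same set, which they expect to be empty. For $\alpha<1$,
Aggarwal, Bordenave and Lopatto \cite{ABL} proved delocalization in an explicit range
of energies. Their proof is a long analysis of resonances for the limiting operator on
the Poisson weighted infinite tree, in which $n\to\infty$ before $\Im z\to0$.

We need no functional equation, no stability analysis, no continuity argument and no
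limiting operator. They are replaced by the comparison of two numbers,
$\E|R_{11}|^{\alpha/2}$ and $\E(-iR_{11})^{\alpha/2}$. The new ingredient is a sharp
upper bound on the first one (Proposition \ref{prop:abs}). Its starting point, the
identity $\Im R_{11}=|R_{11}|^2\Im(-1/R_{11})$, is classical. The closest use of it that
we know is by Aizenman, Sims and Warzel \cite{ASW}, who combine it with Jensen's
inequality, and study the case of near equality, for the Anderson model on a tree.

The other ingredients are known in some form. The scalar equation satisfied in the limit
by $\E(-iR_{11})^{\alpha/2}$, and its solution at the origin, are in
\cite{BAG,BDG,BCC}. The concentration of the diagonal of the resolvent, the Gaussian
representation of quadratic forms in stable variables and the removal of their
off-diagonal part are in \cite{BG13}. From \cite{BG17} we take the reduction of $Q_I$ to
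the resolvent, and the observation that a lower bound on $\E(\Im R_{11})^{\alpha/2}$
controls the higher moments. We prove all that we use, apart from three textbook
inequalities stated in Subsection \ref{subsec:conc}. We do not reprove the local law of
\cite{BG17}, which Theorem \ref{th:main} does not require.

Section \ref{sec:outline} reduces the theorem to two propositions on fractional
moments. Section \ref{sec:proofs} proves them and concludes.

\section{Outline of the proof of Theorem \ref{th:main}}\label{sec:outline}

Throughout, $\beta=\alpha/2\in(0,1)$, $g$ is a standard Gaussian variable and
$\mu=\E|g|^\alpha$. Multiplying $A$ by a positive constant affects only the constants in
Theorem \ref{th:main}. We may therefore normalize $\sigma$ by
\begin{equation}\label{eq:norm}
2^\beta\sigma^\alpha\mu=1 .
\end{equation}
The letters $c,C$ denote positive constants that depend only on $\alpha$. Powers are
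principal branches on $\cK=\{x\in\C:\Re x\ge0\}$. Since $|x+t|\ge t$ for $x\in\cK$ and
$t\geq 0$, we have
\begin{equation}\label{eq:shift}
|(x+\veps)^\beta-x^\beta|\le\int_0^\veps\beta t^{\beta-1}dt=\veps^\beta,
\qquad x\in\cK,\ \veps\ge0 .
\end{equation}

\subsection{From eigenvectors to the resolvent}

The second inequality below is \cite[Lemma 3.1]{BG17}.

\begin{lem}\label{le:res}
Let $I$ be an interval with center $E$ and length $2\ell$. Let $K\ge1$, $z=E+i\ell$ and
$z'=E+i\ell/K$. Then
$$
\frac1n\sum_{k=1}^n\Im R_{kk}(z')\le\frac{K|\Lambda_I|}{n\ell}
+\frac2K\cdot\frac1n\sum_{k=1}^n\Im R_{kk}(z)
$$
and, if $\Lambda_I\ne\emptyset$,
$$
Q_I\le\Big(\frac{2n\ell}{|\Lambda_I|}\Big)^2\,\frac1n\sum_{k=1}^n(\Im R_{kk}(z))^2 .
$$
\end{lem}

\begin{proof}
By considering separately $\lambda\in I$ and $\lambda\notin I$, we find that for every
real $\lambda$,
$$
\Im\frac1{\lambda-z'}\le\frac K\ell\IND_I(\lambda)+\frac2K\Im\frac1{\lambda-z}
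\qquad\text{and}\qquad
\IND_I(\lambda)\le2\ell\Im\frac1{\lambda-z}.
$$
Summing the first inequality over the eigenvalues gives the first claim. The second
inequality yields $\sum_{u\in\Lambda_I}\langle u,e_k\rangle^2\le2\ell\Im R_{kk}(z)$,
which gives the second claim.
\end{proof}

By concentration, it will thus be enough to bound $\E\Im R_{11}$ from below and
$\E|R_{11}|^2$ from above.

\subsection{Two fractional moments}

For $z\in\C$ with $\eta=\Im z>0$, we set
$$
W=-iR(z),\qquad w=W_{11},\qquad U=\Re(1/w),\qquad b=\big(\E(\Re w)^\beta\big)^{1/\beta}.
$$
Then $\Re w=\Im R_{11}(z)>0$ and $|w|\le1/\eta$. Moreover,
\begin{equation}\label{eq:key}
|w|^2=\frac{\Re w}{U}\qquad\text{and}\qquad |w|\le\frac1U .
\end{equation}
The constant which governs the proof is
$$
\gamma_\star=\Gamma(1+\beta)^{-1/2}.
$$
All limits below are taken along a sequence of pairs $(n,z)$.

\begin{proposition}[Absolute moment]\label{prop:abs}
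If $n\eta^4\to\infty$, then
$$
\limsup\,\E|w|^\beta\le\gamma_\star .
$$
Moreover, $b^2\,\E|w|^2$ and $\E|w|^p$ remain bounded, where
$p=4\beta/(2+\beta)\in(\beta,2\beta)$.
\end{proposition}

\begin{proposition}[Complex moment]\label{prop:cplx}
If $n\eta^4\to\infty$ and $z\to0$, then $\E w^\beta\to\gamma_\star$.
\end{proposition}

Here is the informal reason why the same constant appears twice. Let $S$ be the positive
stable variable with $\E e^{-sS}=e^{-s^\beta}$, so that $\E S^{-\beta}=\gamma_\star^2$.
By Schur's formula, $U$ has approximately the law of $\eta+bS$. Then \eqref{eq:key} and
the Cauchy--Schwarz inequality give
$$
(\E|w|^\beta)^2\le\E(\Re w)^\beta\;\E U^{-\beta}\le b^\beta\,\E(bS)^{-\beta}+o(1)
=\gamma_\star^2+o(1).
$$
The unknown scale $b$ cancels, however small it may be. Near $z=0$, the variable $1/w$
has approximately the Laplace transform of $\gamma^{1/\beta}S$, where $\gamma=\E w^\beta$.
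This leads to $\gamma=\gamma_\star^2/\gamma$.

The two propositions prevent $w$ from being close to the imaginary axis, and this gives
the bounds that we need.

\begin{cor}\label{cor:moments}
There exists $\tau\in(0,1)$ such that, whenever $|z|\le\tau$ and $n\eta^4\ge1/\tau$,
$$
\E\Im R_{11}(z)\ge\tau\qquad\text{and}\qquad\E|R_{11}(z)|^2\le1/\tau .
$$
\end{cor}

\begin{proof}
If not, there is a sequence with $z\to0$ and $n\eta^4\to\infty$ along which
$\E\Re w\to0$ or $\E|w|^2\to\infty$. Inequality \eqref{eq:shift}, with $x=i\Im w$ and
$\veps=\Re w$, gives
$$
\Re(w^\beta)\le\cos(\pi\beta/2)\,|w|^\beta+(\Re w)^\beta .
$$
Taking expectations and applying Propositions \ref{prop:abs} and \ref{prop:cplx}, we get
$$
\liminf b^\beta\ge\big(1-\cos(\pi\beta/2)\big)\gamma_\star>0 .
$$
But $\E\Re w\ge b$ by Jensen's inequality, and $\E|w|^2=O(b^{-2})$ by Proposition
\ref{prop:abs}. This is a contradiction.
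\end{proof}

\section{Fractional moments: proofs of Propositions \ref{prop:abs} and \ref{prop:cplx}
and of Theorem \ref{th:main}}\label{sec:proofs}

Let $W^{(j)}$ be the analogue of $W$ for the matrix $A$ deprived of its $j$-th row and
column. We view it as an $n\times n$ matrix whose $j$-th row and column are zero. The
matrices $W$ and $W^{(j)}$ are complex symmetric, have operator norm at most $1/\eta$,
and have positive semidefinite real parts. The row $\xi=(A_{1k})_{1\le k\le n}$ is
independent of $W^{(1)}$. We use three standard identities. They are Schur's formula,
the formula for the resolvent of a minor, and Ward's identity:
\begin{equation}\label{eq:schur}
\frac1w=-iz+iA_{11}+\sum_{k,l}W^{(1)}_{kl}\xi_k\xi_l ,
\end{equation}
\begin{equation}\label{eq:ward}
W_{kk}-W^{(j)}_{kk}=\frac{W_{kj}^2}{W_{jj}},\qquad\qquad
\sum_k|W_{kj}|^2=\frac{\Re W_{jj}}\eta .
\end{equation}

\subsection{Concentration inequalities}\label{subsec:conc}

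Let $\Phi$ be a function of $n$ independent random vectors. Suppose that for each $j$
there is a function $\Phi_j$, not depending on the $j$-th vector, with
$|\Phi-\Phi_j|\le d$. The Efron--Stein inequality and, for real $\Phi$, the bounded
differences inequality state that
\begin{equation}\label{eq:ES}
\E|\Phi-\E\Phi|^2\le nd^2\qquad\text{and}\qquad
\dP(|\Phi-\E\Phi|\ge t)\le2\exp\Big(-\frac{t^2}{2nd^2}\Big).
\end{equation}
The Gaussian Poincar\'e inequality states that, for a centered Gaussian vector $G$ with
covariance $\Sigma$ and a real $C^1$ function $F$,
\begin{equation}\label{eq:poinc}
\Var F(G)\le\|\Sigma\|\;\E|\nabla F(G)|^2 .
\end{equation}
See \cite[Theorems 3.1, 6.2 and 3.20]{BLM}.

\begin{lem}\label{le:conc}
Let $f:\cK\to\C$ be $L$-Lipschitz. Then
$$
\E\Big|\frac1n\sum_kf(W^{(1)}_{kk})-\E f(w)\Big|^2\le\frac{4L^2}{n\eta^2},
$$
and, if $f$ is real valued, for all $t>0$,
$$
\dP\Big(\Big|\frac1n\sum_kf(W_{kk})-\E f(w)\Big|\ge t\Big)
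\le2\exp\Big(-\frac{n\eta^2t^2}{2L^2}\Big).
$$
\end{lem}

\begin{proof}
Put $\Phi=\frac1n\sum_kf(W_{kk})$ and $\Phi_j=\frac1n\sum_kf(W^{(j)}_{kk})$. By
exchangeability, $\E\Phi=\E f(w)$. The vectors $(A_{jk})_{k\le j}$, $1\le j\le n$, are
independent, and $\Phi_j$ does not depend on the $j$-th one. By \eqref{eq:ward},
$\sum_k|W_{kk}-W^{(j)}_{kk}|\le1/\eta$. Hence \eqref{eq:ES} holds with $d=L/(n\eta)$.
This proves the second claim. For the first, $\Phi_1-\E\Phi$ has $L^2$-norm at most
$d+\sqrt n\,d\le2\sqrt n\,d$.
\end{proof}

\subsection{Quadratic forms in $\alpha$-stable variables}

Let $g_1,\dots,g_n$ be independent standard Gaussian variables, independent of $A$. Set
$\Sigma=\Re W^{(1)}$ and $G=\Sigma^{1/2}(g_1,\dots,g_n)^{\top}$, and define
$$
Y=\frac1{n\mu}\sum_k(G_k^2)^\beta,\qquad
Z=\frac1{n\mu}\sum_k\big(W^{(1)}_{kk}g_k^2\big)^\beta .
$$
Note that $Y\ge0$ and $\Re Z\ge0$. We split the quadratic form in \eqref{eq:schur} into
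$$
D=\sum_kW^{(1)}_{kk}\xi_k^2\qquad\text{and}\qquad T=\sum_{k\ne l}W^{(1)}_{kl}\xi_k\xi_l .
$$

\begin{lem}\label{le:laplace}
For all $s>0$, we have $\E e^{-sU}=e^{-s\eta}\,\E e^{-s^\beta Y}$ and
$\E e^{-sD}=\E e^{-s^\beta Z}$.
\end{lem}

\begin{proof}
By \eqref{eq:schur}, $U=\eta+\langle\xi,\Sigma\xi\rangle$. We condition on $W^{(1)}$ and
compute $\E\exp(i\sqrt{2s}\,\langle G,\xi\rangle)$ in two ways. Integrating out $G$
first gives $\E e^{-s\langle\xi,\Sigma\xi\rangle}$. Integrating out $\xi$ first gives,
by \eqref{eq:norm},
$$
\E\exp\Big(-\frac{\sigma^\alpha(2s)^\beta}{n}\sum_k|G_k|^\alpha\Big)=\E e^{-s^\beta Y}.
$$
This is the first identity. The same computation in dimension one shows that
$$
\E\exp(-x\xi_k^2)=\E\exp\big(-(xg_k^2)^\beta/(n\mu)\big)
$$
for $x\ge0$. Both sides are continuous on $\cK$ and analytic in its interior, so they
agree on $\cK$. Take $x=sW^{(1)}_{kk}$, multiply over $k$ and average over $W^{(1)}$.
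\end{proof}

The next lemma holds at every scale $t$. This is why we never need an a priori lower
bound on $b$.

\begin{lem}\label{le:YZ}
For all $t>0$,
$$
\dP(|Y-b^\beta|\ge t)+\dP(|Z-\E w^\beta|\ge t)\le\frac{C}{n\eta^2\,t^{2/\beta}} .
$$
\end{lem}

\begin{proof}
Define $\veps$ by $3\veps^\beta=\mu t$. The function $f(x)=(x+\veps)^\beta$ is Lipschitz
on $\cK$ with constant $L=\veps^{\beta-1}$. To treat $Y$ and $Z$ together, set
$$
x_k=G_k^2,\quad h(x)=\Re x\quad\text{for }Y,\qquad\qquad
x_k=W^{(1)}_{kk}g_k^2,\quad h(x)=x\quad\text{for }Z .
$$
In both cases, given $A$, the variable $x_k$ has the law of $h(W^{(1)}_{kk})g^2$. Let
$F=\frac1n\sum_kf(x_k)$. Then
$$
\E[F\mid A]=\frac1n\sum_k\psi(W^{(1)}_{kk}),\qquad\text{where }\ \psi(x)=\E f\big(h(x)g^2\big).
$$
The function $\psi$ is $L$-Lipschitz, so Lemma \ref{le:conc} applies to $\E[F\mid A]$.

Next, the variance of $F$ given $A$ is at most $4L^2/(n\eta^2)$. Indeed, in the first
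case $|\partial F/\partial G_k|\le2L|G_k|/n$, and \eqref{eq:poinc} bounds this variance
by $4L^2\|\Sigma\|\Tr(\Sigma)/n^2$. In the second case the $x_k$ are independent given
$A$, and the variance of $f(x_k)$ is at most $L^2\,\E[|x_k|^2\mid A]\le3L^2/\eta^2$.
Altogether,
$$
\E|F-\E\psi(w)|^2\le\frac{8L^2}{n\eta^2},\qquad\text{hence}\qquad
\dP\big(|F-\E\psi(w)|\ge\veps^\beta\big)\le\frac8{n\eta^2\veps^2}.
$$
By \eqref{eq:shift}, $F$ is within $\veps^\beta$ of $\mu Y$ (respectively $\mu Z$), and
$\E\psi(w)$ is within $\veps^\beta$ of $\mu b^\beta$ (respectively $\mu\,\E w^\beta$).
The lemma follows from the choice of $\veps$.
\end{proof}

\begin{lem}\label{le:off}
If $n\eta^2\to\infty$, then $T\to0$ in probability.
\end{lem}

\begin{proof}
Fix $M>0$, and let $\widetilde T$ be defined as $T$ with $\xi_k$ replaced by
$\widetilde\xi_k=\xi_k\IND_{|\xi_k|\le M}$. The tail bound
$\dP(|\xi_k|>t)\le Ct^{-\alpha}/n$ of the stable law gives
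$\dP(T\ne\widetilde T)\le CM^{-\alpha}$ and $\E\widetilde\xi_k^{\,2}\le CM^{2-\alpha}/n$.
The $\widetilde\xi_k$ are centered, independent, and independent of $W^{(1)}$. Since
$\sum_{k,l}|W^{(1)}_{kl}|^2\le n/\eta^2$, we get
$$
\E|\widetilde T|^2=2\big(\E\widetilde\xi_1^{\,2}\big)^2\,\E\sum_{k\ne l}|W^{(1)}_{kl}|^2
\le\frac{CM^{4-2\alpha}}{n\eta^2}\to0 .
$$
It remains to let $M\to\infty$.
\end{proof}

We shall pass from Laplace transforms to negative moments with the following formulas,
valid for $q>0$ and $\Re x>0$:
\begin{equation}\label{eq:gamma}
\frac1{\Gamma(q)}\int_0^\infty s^{q-1}e^{-sx}\,ds=x^{-q},\qquad
\frac1{\Gamma(q)}\int_0^\infty s^{q-1}e^{-s^\beta x}\,ds=\kappa_q\,x^{-q/\beta}.
\end{equation}
Here $\kappa_q=\Gamma(1+q/\beta)/\Gamma(1+q)$. In particular, $\kappa_\beta=\gamma_\star^2$.

\subsection{Proof of Proposition \ref{prop:abs}}

\paragraph{Step 1: negative moments of $U$.}
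Let $0<q\le2$, $0<\delta<1$ and $y=(1-\delta)b^\beta$. By Lemma \ref{le:laplace},
$$
\E e^{-sU}\le e^{-s^\beta y}+e^{-s\eta}\,\dP(Y<y).
$$
Integrating with \eqref{eq:gamma} and multiplying by $b^q$, we obtain
$$
b^q\,\E U^{-q}\le\kappa_q(1-\delta)^{-q/\beta}+(b/\eta)^q\,\dP(Y<y).
$$
As $q\le2$, Lemma \ref{le:YZ} with $t=\delta b^\beta$ bounds the last term by
$$
\Big(\frac{b^2}{\eta^2}\,\dP(Y<y)\Big)^{q/2}
\le\Big(\frac{C\delta^{-2/\beta}}{n\eta^4}\Big)^{q/2},
$$
which does not involve $b$ and tends to $0$. Letting $\delta\to0$, we conclude that
\begin{equation}\label{eq:neg}
\limsup\,b^q\,\E U^{-q}\le\kappa_q,\qquad0<q\le2 .
\end{equation}

\paragraph{Step 2: from $U$ to $w$.}
By \eqref{eq:key} and the Cauchy--Schwarz inequality,
$$
(\E|w|^\beta)^2\le\E(\Re w)^\beta\;\E U^{-\beta}=b^\beta\,\E U^{-\beta}.
$$
So \eqref{eq:neg} with $q=\beta$ proves the first claim. Since
$\frac p{2\beta}+\frac p4=1$, \eqref{eq:key} and H\"older's inequality also give
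$$
\E|w|^p\le\big(\E(\Re w)^\beta\big)^{p/(2\beta)}\big(\E U^{-2}\big)^{p/4}
=\big(b^2\,\E U^{-2}\big)^{p/4}
\qquad\text{and}\qquad b^2\,\E|w|^2\le b^2\,\E U^{-2}.
$$
Both are bounded, by \eqref{eq:neg} with $q=2$.\qed

\subsection{Proof of Proposition \ref{prop:cplx}}

By Proposition \ref{prop:abs}, $\E w^\beta$ is bounded. Passing to a subsequence, we may
assume that it converges to some $\gamma$, and we must show that $\gamma=\gamma_\star$.
Like $w^\beta$, the number $\gamma$ lies in the closed convex cone
$\{|\arg x|\le\pi\beta/2\}\cup\{0\}$. The assumptions imply that $n\to\infty$ and
$n\eta^2\to\infty$.

\paragraph{Step 1: the Laplace transform of $1/w$.}
By \eqref{eq:schur} and Lemma \ref{le:off}, $1/w-D=-iz+iA_{11}+T$ tends to $0$ in
probability. By Lemma \ref{le:YZ}, $Z\to\gamma$ in probability. The variables $1/w$, $D$
and $Z$ take values in $\cK$, where $x\mapsto e^{-x}$ is bounded and Lipschitz. Lemma
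\ref{le:laplace} thus shows that $\E e^{-s/w}\to e^{-s^\beta\gamma}$ for every $s>0$. By
\eqref{eq:gamma} and dominated convergence, for every $\veps>0$,
$$
\E(\veps+1/w)^{-\beta}\;\longrightarrow\;
J_\veps:=\frac1{\Gamma(\beta)}\int_0^\infty s^{\beta-1}e^{-\veps s-s^\beta\gamma}\,ds .
$$

\paragraph{Step 2: the equation for $\gamma$.}
For $x\in\cK$, we have $|1-(1+x)^{-\beta}|\le2\wedge|x|\le2|x|^{p-\beta}$, because
$0<p-\beta<1$. Therefore
$$
\big|w^\beta-(\veps+1/w)^{-\beta}\big|=|w|^\beta\,\big|1-(1+\veps w)^{-\beta}\big|
\le2\veps^{p-\beta}|w|^p .
$$
Since $\E|w|^p$ is bounded, we deduce that $J_\veps\to\gamma$ as $\veps\to0$. This
excludes $\gamma=0$, for which $J_\veps=\veps^{-\beta}$. Hence $\Re\gamma>0$. Dominated
convergence and \eqref{eq:gamma} then give $J_\veps\to\gamma_\star^2/\gamma$. So
$\gamma^2=\gamma_\star^2$, and $\gamma=\gamma_\star$.\qed

\subsection{Proof of Theorem \ref{th:main}}

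Let $\tau$ be as in Corollary \ref{cor:moments}. Set $E'_\alpha=\tau$ and
$K=16\tau^{-3/2}$. Let $I\subset[-\tau,\tau]$ be an interval, and let $\ell,z,z'$ be as in
Lemma \ref{le:res}. Then $\ell\le1$ and $|z'|\le|z|\le\tau$. We may assume that
$n(\ell/K)^4\ge1/\tau$, since otherwise the claim is trivial once $C$ is large enough.
Corollary \ref{cor:moments} then applies to both $z$ and $z'$.

We use Lemma \ref{le:conc} at $z'$ with $f(x)=\Re x$. We use it again at $z$ with
$f(x)=(\ell^{-1}\wedge\Re x)^2$, which is $(2/\ell)$-Lipschitz and equals
$(\Im R_{kk}(z))^2$ at $x=W_{kk}$. We find that, with probability at least
$1-4\exp(-cn\ell^4)$,
$$
\frac1n\sum_k\Im R_{kk}(z')\ge\frac\tau2\qquad\text{and}\qquad
\frac1n\sum_k(\Im R_{kk}(z))^2\le\frac4\tau .
$$
On this event, $\frac1n\sum_k\Im R_{kk}(z)\le2\tau^{-1/2}$, and Lemma \ref{le:res} gives
$$
\frac{K|\Lambda_I|}{n\ell}\ge\frac\tau2-\frac{4\tau^{-1/2}}K=\frac\tau4
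\qquad\text{and then}\qquad
Q_I\le\Big(\frac{8K}\tau\Big)^2\,\frac4\tau .
$$
As $|I|=2\ell$, this proves the theorem.\qed

\end{document}
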